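\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
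\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sW}{\mathsf W}
\newcommand{\ol}{\overline}
\newcommand{\cKer}{\mathcal K\text{\it er}}
\newcommand{\cIm}{\mathcal I\text{\it m}}
\newcommand{\cCoker}{\mathcal C\text{\it oker}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Realizing vector bundles]{Realizing vector bundles on varieties of elementary subalgebras}
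\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson, Friedlander and Pevtsova showed that modules of constant socle rank for a restricted Lie algebra $\fg$ give vector bundles on the variety $\bE(r,\fg)$ of elementary subalgebras. We prove converses. For arbitrary $\fg$ and $r$, and for every level of the socle filtration, the Frobenius pull-back of any vector bundle is, up to twist, a direct summand of such a kernel bundle. On cominuscule orbits we remove the Frobenius pull-back: for $p>r$ we determine exactly which indecomposable bundles occur up to twist, and we show that this bound on $p$ is sharp for Grassmannians. In every characteristic, we determine which large twists of an irreducible homogeneous bundle occur.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CFP}, Carlson, Friedlander and Pevtsova attach coherent sheaves $\cIm^{j,X}(M)$, $\cKer^{j,X}(M)$ and $\cCoker^{j,X}(M)$ to a module $M$ for the restricted enveloping algebra $\fu(\fg)$ of a restricted Lie algebra $\fg$. Here $1\le j\le (p-1)r$, and $X$ is a subvariety of the projective variety $\bE(r,\fg)$ of $r$-dimensional elementary subalgebras, that is, abelian subalgebras with zero $p$-th power map. Their main theorem states that these sheaves are vector bundles if the relevant radical or socle of $M$ has constant dimension along $X$ \cite[Theorem 3.2]{CFP}. For rational modules of an algebraic group they identify the bundles on separable orbits \cite[Theorem 4.6]{CFP}, obtaining tautological, tangent and cotangent bundles among others. They raise the question of which sheaves and bundles arise from their construction. That question is the subject of this paper.

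The bundles of a given rank which arise have bounded degree, so a general answer must allow Serre twists and direct summands (Remark \ref{rem:bounded}). Our first result, Theorem \ref{thm:frob}, has no hypothesis on $\fg$, $r$, $j$ or $p$. Let $F$ be the Frobenius morphism. For every vector bundle $\cE$ on a closed subvariety $X\subset\bE(r,\fg)$ and all $n\gg0$, we construct a module $M$ of constant $j$-socle rank on $X$ with
\[
\cKer^{j,X}(M)\ \simeq\ F^*(\cE(-n))\oplus(\cB_j^\vee)^{\oplus m},
\]
where $\cB_j$ is a bundle depending only on $\fg$, $r$ and $j$. For cokernel sheaves the corresponding statement holds for all coherent sheaves.

The Frobenius pull-back cannot be omitted (Example \ref{ex:null}), and one would like to know exactly which bundles occur. We study this on the cominuscule orbits $X=G/P\subset\bE(r,\fg)$ of a simple, simply connected group $G$, with $j=1$. These are the orbits considered in \cite[\S5]{CFP}; they include Grassmannians, Lagrangian Grassmannians and quadrics, and $\dim X=r$. Call a bundle \emph{realizable} if its dual is a direct summand of $\cKer^{1,X}(M)$ for some $M$ of constant socle rank on $X$. Call it \emph{admissible} if it is equivariant for the first Frobenius kernel of $G$ in such a way that each $\epsilon\in X$ acts trivially on the fiber above $\epsilon$. Theorem \ref{thm:class} asserts that, for $p>r$ and $\cE$ indecomposable,
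\[
\text{some twist of $\cE$ is realizable}\iff
\text{$\cE$ is a summand of an admissible bundle},
\]
and that infinitely many twists are then realizable. For simply laced $G$ we find the exact condition on $p$ under which this theorem holds (Theorem \ref{thm:sharp}). For Grassmannians the condition is precisely $p>r$.

For irreducible homogeneous bundles we obtain a finer result in every characteristic. Let $\cV_\lambda$ be the one with highest weight $\lambda$, and let $\omega$ be the weight of $\cO(1)$. By Theorem \ref{thm:irred}, for any bundle $\cE\ne0$ and $n\gg0$, the bundle $\cV_\lambda\otimes(F^*\cE)(n)$ is realizable if and only if $\lambda+n\omega+\rho$ is not divisible by $p$. Thus the Steinberg weight is the only exception.

The closest earlier realization theorem is that of Benson and Pevtsova \cite{BP}, from which we take the idea of allowing a Frobenius pull-back. It concerns elementary $\fg$ and $r=1$, and it realizes every bundle on projective space (after Frobenius pull-back if $p$ is odd) as a canonical quotient of a kernel bundle. For elementary $\fg$ and larger $r$, examples are given in \cite{CFP1}, and the related correspondence between Kronecker representations and Steiner bundles is studied in \cite{BF}. Stark \cite{St} computed the kernel sheaves of all indecomposable modules for $\fsl_2$. On a cominuscule orbit, $\cCoker^{1,X}$ is a form of the localization functor of Beilinson and Bernstein \cite{BB}. One step of our classification, Proposition \ref{prop:loc}, is an underived version of the localization theorems of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR1,BMR2}; we prove it directly in the range of primes that we need. We do not obtain effective bounds on the twists, nor a classification for arbitrary $\fg$.

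Section \ref{sec:sheaves} reduces realization to the construction of a single extension of modules. In Section \ref{sec:frob} we find such extensions in the Chevalley--Eilenberg complex. Sections \ref{sec:constr} and \ref{sec:class} treat cominuscule orbits, and Section \ref{sec:small} shows that the hypotheses cannot be dropped.

The ground field $k$ is algebraically closed of characteristic $p>0$. Lie algebras, $\fu(\fg)$-modules and rational modules are finite dimensional. Varieties are reduced, points are closed, and vector bundles have constant rank. We write $V^\#$ and $V^{(1)}$ for the dual and the Frobenius twist of a vector space. The morphism $F$ is the absolute Frobenius, so that $F^*(V\otimes\cO)=V^{(1)}\otimes\cO$. Results of \cite{CFP} are numbered as in the arXiv version.

\section{The sheaves $\cCoker^{j,X}(M)$ and linear presentations}
\label{sec:sheaves}

Let $X\subset\bE(r,\fg)$ be a closed subvariety with an ample line bundle $\cO(1)$, and let $\gamma\subset\fg\otimes\cO_X$ be the tautological subbundle. The action of $\fg$ on $M$ gives a map $\gamma^{\otimes j}\otimes M\to M\otimes\cO_X$. By the local description in \cite[\S2]{CFP}, its image and cokernel are $\cIm^{j,X}(M)$ and $\cCoker^{j,X}(M)$.

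The functor $\cCoker^{j,X}$ is right exact, and the fiber of $\cCoker^{j,X}(M)$ at $\epsilon$ is $M/\Rad^j(\epsilon^*M)$, where $\epsilon^*M$ is the restriction of $M$ to $\epsilon$. Hence this sheaf is a vector bundle exactly when $M$ has \emph{constant $j$-radical rank on $X$}, meaning that $\dim\Rad^j(\epsilon^*M)$ is independent of $\epsilon\in X$. It is equivalent that $M^\#$ have constant $j$-socle rank on $X$. Dualizing the defining map gives
\begin{equation}\label{eq:dual}
\cKer^{j,X}(M^\#)\ \simeq\ \cCoker^{j,X}(M)^\vee .
\end{equation}
We shall therefore work with cokernels.

Let $A$ be a finite dimensional vector space. We call a subbundle $\cA\subset A\otimes\cO_X$ \emph{separating} if its classifying map from $X$ to a Grassmannian of $A$ is a closed immersion, and we write $\cA^\perp\subset A^\#\otimes\cO_X$ for its annihilator. The next lemma is the first step of Beilinson's method of resolving the diagonal \cite{Bei}.

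\begin{lemma}\label{le:pres}
Let $\cA$ be separating and let $\cF$ be a coherent sheaf on $X$. Set
\[
M_0=H^0(X,\cF(n)),\qquad M_1=H^0(X,\cA^\perp\otimes\cF(n)),
\]
and let $\phi:M_1\otimes A\to M_0$ be contraction. For $n\gg0$ the sequence
\[
M_1\otimes\cA\xrightarrow{\ \phi\ }M_0\otimes\cO_X\longrightarrow\cF(n)\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
The pairing $\cA\boxtimes\cA^\perp\to\cO_{X\times X}$ vanishes scheme-theoretically on the fiber product of $X$ with itself over the Grassmannian, which is the diagonal $\Delta$. Thus
$\cA\boxtimes(\cA^\perp\otimes\cF)\to\cO_X\boxtimes\cF\to\Delta_*\cF\to0$
is exact. Twist by $\cO_X\boxtimes\cO(n)$ and push forward to the first factor. By relative Serre vanishing, exactness is preserved for $n\gg0$.
\end{proof}

One extension of modules which detects a separating subbundle is enough to realize all of these presentations. Below, Frobenius twists of vector spaces are regarded as trivial $\fg$-modules.

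\begin{prop}\label{prop:push}
Write $\cC=\cCoker^{j,X}$, and let $\cA\subset A\otimes\cO_X$ be separating. Let
\[
0\to V\otimes A^{(1)}\to N\to\ol N\to0
\]
be an exact sequence of $\fu(\fg)$-modules such that $\cC(V)$ and $\cC(\ol N)$ are vector bundles. Assume that for each $\epsilon\in X$ the kernel of $\cC(V)_\epsilon\otimes A^{(1)}\to\cC(N)_\epsilon$ is $\cC(V)_\epsilon\otimes\cA_\epsilon^{(1)}$. Then for every coherent sheaf $\cF$ and all $n\gg0$ there are a $\fu(\fg)$-module $M$ and an integer $m$ with
\[
\cC(M)\ \simeq\ \bigl(\cC(V)\otimes F^*(\cF(n))\bigr)\oplus\cC(\ol N)^{\oplus m}.
\]
\end{prop}

\begin{proof}
The fibers of $\cC(N)$ have constant dimension, so $\cC(N)$ is a vector bundle. The map $\cC(V)\otimes A^{(1)}\to\cC(N)$ has constant rank, and its kernel is the subbundle $\cC(V)\otimes F^*\cA$. In the notation of Lemma \ref{le:pres}, let $M$ be the push-out of
\[
N\otimes M_1^{(1)}\ \longleftarrow\ V\otimes A^{(1)}\otimes M_1^{(1)}\ \xrightarrow{\ 1\otimes\phi^{(1)}\ }\ V\otimes M_0^{(1)}.
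\]
The functor $\cC$ preserves push-outs. Hence the map $\cC(V)\otimes M_0^{(1)}\to\cC(M)$ has cokernel $\cC(\ol N)\otimes M_1^{(1)}$, and its kernel is the image of $\cC(V)\otimes F^*\cA\otimes M_1^{(1)}$. Applying the right exact functor $\cC(V)\otimes F^*(-)$ to the sequence of Lemma \ref{le:pres}, we obtain an exact sequence
\[
0\to\cC(V)\otimes F^*(\cF(n))\to\cC(M)\to\cC(\ol N)\otimes M_1^{(1)}\to0.
\]
It splits for $n\gg0$, because $H^1\bigl(X,\cC(\ol N)^\vee\otimes\cC(V)\otimes(F^*\cF)(pn)\bigr)=0$.
\end{proof}

\section{Frobenius pull-backs on $\bE(r,\fg)$}
\label{sec:frob}

Our extensions come from the Chevalley--Eilenberg complex with coefficients in $\fu(\fg)$. This complex and its homology are classical; they underlie May's resolution \cite{May}.

Let $E_\bullet=U(\fg)\otimes\Lambda^\bullet(\fg)$ be the standard free resolution of $k$ over the universal enveloping algebra, and set
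\[
D_\bullet(\fg)=\fu(\fg)\otimes_{U(\fg)}E_\bullet=\fu(\fg)\otimes\Lambda^\bullet(\fg).
\]
The elements $\xi(x)=x^p-x^{[p]}$ generate a central subalgebra $Z=S^*(\fg^{(1)})$ over which $U(\fg)$ is free, and $D_\bullet(\fg)=k\otimes_ZE_\bullet$. Give $\Lambda^\bullet(\fg^{(1)})\otimes E_\bullet$ the total differential formed from the Koszul differential of $\xi$ and the differential $d$ of $E_\bullet$. The two projections
\begin{equation}\label{eq:roof}
D_\bullet(\fg)\ \longleftarrow\ \Lambda^\bullet(\fg^{(1)})\otimes E_\bullet\ \longrightarrow\ \Lambda^\bullet(\fg^{(1)})
\end{equation}
are $U(\fg)$-linear quasi-isomorphisms, where the last complex has zero differential. Thus the $i$-th homology of $D_\bullet(\fg)$ is the trivial module $\Lambda^i(\fg^{(1)})$. Setting $N_i(\fg)=\Coker\{D_{i+1}(\fg)\to D_i(\fg)\}$, we get an exact sequence of $\fu(\fg)$-modules
\begin{equation}\label{eq:N}
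0\to\Lambda^i(\fg^{(1)})\to N_i(\fg)\to\ol N_i(\fg)\to0,
\end{equation}
natural in $\fg$.

We need to understand the restriction of \eqref{eq:N} to $\epsilon\in\bE(r,\fg)$. Given a $k$-linear functor $\Theta$ from $\fu(\epsilon)$-modules to vector spaces, and $\fh=\epsilon$ or $\fg$, put
\[
K_i(\fh)=\Ker\{\Theta(k)\otimes\Lambda^i(\fh^{(1)})\to\Theta(N_i(\fh))\}.
\]

\begin{lemma}\label{le:restrict}
Let $\epsilon\in\bE(r,\fg)$ and let $\fc\subset\fg$ be a complementary subspace.
\begin{enumerate}
\item For every $\Theta$ we have $K_i(\fg)=\bigoplus_{a\le i}K_a(\epsilon)\wedge\Lambda^{i-a}(\fc^{(1)})$.
\item The module $\ol N_i(\fg)$ has constant $j$-radical rank on $\bE(r,\fg)$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\fg$ choose a $U(\fg)$-linear homotopy $s_x$ on $E_\bullet$ with $ds_x+s_xd=\xi(x)$. It induces a $\fu(\fg)$-linear operator on $D_\bullet(\fg)$ which anticommutes with $d$. Consider the operator
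\[
(x^{(1)}\wedge-)\otimes1-(-1)^a\otimes s_x\qquad\text{on }\Lambda^a(\fg^{(1)})\otimes E_\bullet .
\]
It anticommutes with the total differential, and it induces $-s_x$ and $x^{(1)}\wedge-$ on the two ends of \eqref{eq:roof}. So $s_x$ acts on homology as exterior multiplication by $-x^{(1)}$.

Choose a basis $c_1,c_2,\dots$ of $\fc$. For $I=\{i_1<\dots<i_b\}$ put $s_I=s_{c_{i_1}}\cdots s_{c_{i_b}}$. The restrictions of the $s_I$ to $D_\bullet(\epsilon)$ define a $\fu(\epsilon)$-linear chain map
\[
\bigoplus_I D_\bullet(\epsilon)[\,|I|\,]\longrightarrow D_\bullet(\fg).
\]
On homology it is, up to signs, the isomorphism $\Lambda^\bullet(\epsilon^{(1)})\otimes\Lambda^\bullet(\fc^{(1)})\to\Lambda^\bullet(\fg^{(1)})$. Both sides are bounded complexes of free $\fu(\epsilon)$-modules, so the map has a homotopy inverse. The inclusion of the $i$-th homology into the cokernel of $d_{i+1}$ is functorial for chain maps. Applying this to our map and to its homotopy inverse proves (1).

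On $D_i/\Ker d_i$, a null-homotopic chain map induces a map which factors through the free module $D_{i-1}$. Hence $\epsilon^*\ol N_i(\fg)$ and $\bigoplus_I\ol N_{i-|I|}(\epsilon)$ are isomorphic up to free summands. As a module over $\fu(\epsilon)\simeq k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$, the second of these does not depend on $\epsilon$. Neither does the dimension of the first, and (2) follows.
\end{proof}

We can now prove the realization theorem for an arbitrary restricted Lie algebra.

\begin{thm}\label{thm:frob}
Let $\fg$ be a restricted Lie algebra and let $1\le j\le(p-1)r$. There is a vector bundle $\cB_j$ on $\bE(r,\fg)$ with the following properties for every closed subvariety $X\subset\bE(r,\fg)$.
\begin{enumerate}
\item For every coherent sheaf $\cF$ on $X$ and all $n\gg0$, there are a $\fu(\fg)$-module $M$ and an integer $m$ with
\[
\cCoker^{j,X}(M)\simeq F^*(\cF(n))\oplus(\cB_j|_X)^{\oplus m}.
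\]
\item For every vector bundle $\cE$ on $X$ and all $n\gg0$, there are a $\fu(\fg)$-module $M$ of constant $j$-socle rank on $X$ and an integer $m$ with
\[
\cKer^{j,X}(M)\simeq F^*(\cE(-n))\oplus(\cB_j^\vee|_X)^{\oplus m}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $i=\lceil j/(p-1)\rceil$, so that $1\le i\le r$. Set $\cB_j=\cCoker^{j,\bE(r,\fg)}(\ol N_i(\fg))$. This is a vector bundle by Lemma \ref{le:restrict}(2).

Fix $\epsilon\in X$ with basis $t_1,\dots,t_r$ and take $\Theta(Y)=Y/\Rad^j(Y)$. The complex $D_\bullet(\epsilon)$ is the tensor product of the $r$ complexes $k[t_s]/(t_s^p)\xrightarrow{t_s}k[t_s]/(t_s^p)$. Its homology in degree $a$ is spanned by the cycles
\[
t_{s_1}^{p-1}\cdots t_{s_a}^{p-1}\otimes t_{s_1}\wedge\dots\wedge t_{s_a}.
\]
Grade $N_a(\epsilon)$ by polynomial degree. It is generated in degree $0$, so its $j$-th radical is its part of degree at least $j$. The subspace $\Lambda^a(\epsilon^{(1)})$ lies in degree $(p-1)a$. Thus $K_a(\epsilon)=0$ for $a<i$, while $K_i(\epsilon)=\Lambda^i(\epsilon^{(1)})$. Lemma \ref{le:restrict}(1) gives $K_i(\fg)=\Lambda^i(\epsilon^{(1)})$.

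The subbundle $\Lambda^i(\gamma)\subset\Lambda^i(\fg)\otimes\cO_X$ is separating. Indeed, after any base change one recovers $\gamma$ by contracting $\Lambda^i(\gamma)$ with $\Lambda^{i-1}(\fg^\#)$, so the classifying map is a proper monomorphism. Proposition \ref{prop:push}, applied to \eqref{eq:N} with $V=k$, now proves (1). For (2), apply (1) to $\cE^\vee$ and use \eqref{eq:dual}.
\end{proof}

\begin{remark}\label{rem:bounded}
If $\dim X>0$, both a twist and a complementary summand are needed. Measure degrees on a fixed smooth projective curve mapping nontrivially to $X$. A cokernel bundle is globally generated, so has nonnegative degree. If it has rank $s$, then $\dim M\le p^rs$ by Nakayama's lemma. Since $\cIm^{j,X}(M)$ is a quotient of $\gamma^{\otimes j}\otimes M$, the degree of the cokernel is then bounded above in terms of $s$. There is no analogue of the theorem for image bundles: their summands are quotients of $\gamma^{\otimes j}\otimes M$ and subbundles of $M\otimes\cO_X$, so have bounded slope.
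\end{remark}

\section{Vector bundles on cominuscule orbits: constructions}
\label{sec:constr}

From now on $G$ is a simple, simply connected algebraic group and $\fg=\Lie(G)$. We follow the conventions of \cite{Jan}: $T$ is a maximal torus with character group $\bX$, root system $\Phi$ and Weyl group $\sW$, the Borel subgroup $B$ corresponds to the negative roots, and $\rho$ is half the sum of the positive roots. We write $\fn$ for the Lie algebra of the unipotent radical of $B$, and $e_\beta$, $h_\beta=[e_\beta,e_{-\beta}]$ for the Chevalley elements. Since $G$ is simply connected, the $h_\beta$ are nonzero and span $\Lie(T)$.

Let $\alpha$ be a simple root with coefficient $1$ in the highest root, $\omega$ its fundamental weight, and $P=LU\supset B$ the corresponding maximal parabolic subgroup. Put $\fp=\Lie(P)$ and $\fl=\Lie(L)$. Let $\Psi$ be the set of positive roots involving $\alpha$. Then
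\[
\epsilon=\Lie(U)=\bigoplus_{\beta\in\Psi}ke_{-\beta}
\]
is an elementary subalgebra of dimension $r=|\Psi|$. The set $\Psi$ contains the highest root and the highest short root $\theta$; in simply laced types all roots count as short. The Weyl group $\sW_L$ of $L$ is transitive on the roots of each length in $\Psi$ \cite[Lemma 1]{ABS}.

\begin{lemma}\label{le:sep}
Let $Y$ be a rational $G$-module and $A\subset Y$ a $P$-stable subspace which is not stable under $e_\theta$. Then $gP\mapsto gA$ is a closed immersion of $G/P$ into a Grassmannian of $Y$. This applies to every nonzero $P$-stable subspace $A\subset\Lambda^i(\epsilon)$ of $Y=\Lambda^i(\fg)$, where $i\ge1$.
\end{lemma}

\begin{proof}
A nonzero $L$-submodule of $\bigoplus_{\beta\in\Psi}ke_\beta$ contains some $e_\beta$. If $\beta$ is not short, then $G$ has type $B$ or $C$, and there is a root $\delta$ of $L$ such that $\beta+\delta$ is a short root and $\beta-\delta$ is not a root. In that case $[e_\delta,e_\beta]=\pm e_{\beta+\delta}$. So the submodule always contains a short root vector, and hence contains $e_\theta$. Likewise every nonzero $L$-submodule of $\epsilon$ contains $e_{-\theta}$.

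The Lie algebra of the scheme-theoretic stabilizer of $A$ is $L$-stable, contains $\fp$ and omits $e_\theta$. It therefore equals $\fp$. So the stabilizer is smooth and equal to $P$, which gives the first assertion.

If $0\ne A\subset\Lambda^i(\epsilon)$, the contractions of $A$ with $\Lambda^{i-1}(\fg^\#)$ span a nonzero $L$-submodule $\fa\subset\epsilon$. If $e_\theta$ stabilized $A$ it would stabilize $\fa$. Then $h_\theta\in\fa\subset\epsilon$, which is false.
\end{proof}

Taking $A=\Lambda^r(\epsilon)$, we see that $X=G\cdot\epsilon\subset\bE(r,\fg)$ is isomorphic to $G/P$ for every $p$. We denote the base point by $o$ and the subalgebra corresponding to $x\in X$ by $\epsilon_x$. For a $P$-module $W$, let $\cL(W)$ be the homogeneous bundle with fiber $W$ at $o$. Let $L_G(\lambda)$ and $L_P(\lambda)$ be the simple modules of highest weight $\lambda$, and put
\[
\cV_\lambda=\cL(L_P(\lambda)),\qquad\cO(1)=\cV_\omega,\qquad\St=L_G((p-1)\rho),\qquad\cC=\cCoker^{1,X}.
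\]

\begin{defn}
A vector bundle $\cE$ on $X$ is \emph{realizable} if it is a direct summand of $\cC(M)$ for a $\fu(\fg)$-module $M$ of constant $1$-radical rank on $X$. By \eqref{eq:dual}, this agrees with the definition in the introduction.
\end{defn}

The following proposition allows us to improve the module which realizes a given bundle.

\begin{prop}\label{prop:improve}
Let $\cE$ be a vector bundle on $X$.
\begin{enumerate}
\item For $n\gg0$, if $\cE(n)$ is a direct summand of $\cC(M)$ for some $\fu(\fg)$-module $M$, then $\cE(n)$ is realizable.
\item If $\cE$ is $G$-equivariant and realizable, then it is a direct summand, as a vector bundle, of $\cC(M)$ for a rational $G$-module $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cI=\cC(\fu(\fg))^\vee$. This is a $G$-equivariant vector bundle, on which $\fu(\fg)$ acts $\cO_X$-linearly through right multiplication on itself. Since $\cC(M)=\cC(\fu(\fg))\otimes_{\fu(\fg)}M$, the functor $\cC$ has the right adjoint $R(\cF)=H^0(X,\cI\otimes\cF)$. Every map $\cC(M)\to\cF$ factors through $\cC(R(\cF))$. Hence if $\cF$ is a summand of some $\cC(M)$, it is a summand of $\cC(R(\cF))$.

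(1) Let $\cK$ be the cokernel of the action map $\gamma\boxtimes\cI\to\cO_X\boxtimes\cI$. It is $G$-equivariant, so it is flat over the first factor of $X\times X$, by generic flatness and transitivity. For $n\gg0$, Serre vanishing gives
\[
\cC(R(\cE(n)))=\mathrm{pr}_{1*}(\cK\otimes\mathrm{pr}_2^*\cE(n)),
\]
and this sheaf is locally free by flatness and cohomology and base change.

(2) The space $R=R(\cE)$ carries both the action $y\mapsto y_R$ of $\fg$ described above and a rational action $\sigma$ of $G$, with $\sigma(g)y_R\sigma(g)^{-1}=(\Ad(g)y)_R$. Differentiating shows that $\tau(y)=d\sigma(y)-y_R$ commutes with every $y'_R$. Consequently $\tau$ is a restricted representation of $\fg$.

Choose a rational $G$-module $Q$ which has $\fu(\fg)$ as a $\fg$-summand. A sum of modules $\St\otimes\St^\#\otimes L_G(\mu)$ will do, since these are projective over $\fu(\fg)$ and map onto $L_G(\mu)$. Then $M=\Hom_\fg(Q,(R,\tau))$ is a $G$-submodule of $\Hom_k(Q,(R,\sigma))$, on which the differential of the action is $f\mapsto y_R\circ f$. So $R$, with its action $y\mapsto y_R$, is a $\fg$-summand of $M$.
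\end{proof}

Let $\mathsf t=\prod_{\beta\in\Psi}e_{-\beta}^{p-1}$, which spans the socle of $\fu(\epsilon)$. The next lemma explains the special role of the Steinberg weight.

\begin{lemma}\label{le:norm}
Let $\lambda$ be a restricted weight and $V=L_G(\lambda)$. Then $V/\epsilon V\simeq L_P(\lambda)$, so that $\cC(V)\simeq\cV_\lambda$. If $\lambda\ne(p-1)\rho$, then $\mathsf tV=0$.
\end{lemma}

\begin{proof}
Grade $V$ by placing the weight $\mu$ in degree equal to the coefficient of $\alpha$ in $\lambda-\mu$. By \cite[II.2.11, II.3.15]{Jan}, $V_0\simeq L_P(\lambda)$ as an $L$-module, $V_0$ is simple over $\fu(\fl)$, and $V$ is simple over $\fu(\fg)$. Hence multiplication $\fu(\epsilon)\otimes V_0\to V$ is surjective, which gives the first assertion.

If this map has a nonzero kernel, the kernel meets the $\fu(\epsilon)$-socle $\mathsf t\otimes V_0$. That socle is a simple $\fl$-module, so it lies in the kernel. Then $\mathsf tV=\mathsf tV_0=0$.

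Otherwise $V$ is free over $\fu(\epsilon)$. Every root is $\sW$-conjugate to a root in $\Psi$, so $V$ is free over $k[e_{-\delta}]/(e_{-\delta}^p)$ for every simple root $\delta$. The weight spaces of weights $\lambda-m\delta$, $m\ge0$, form a direct summand over this algebra. Its dimension is $\langle\lambda,\delta^\vee\rangle+1\le p$ by \cite[II.2.11]{Jan}. Thus $\langle\lambda,\delta^\vee\rangle=p-1$ for all $\delta$.
\end{proof}

\begin{prop}\label{prop:nonst}
Let $\lambda\ne(p-1)\rho$ be a restricted weight and let $\cE$ be a vector bundle on $X$. Then $\cV_\lambda\otimes F^*(\cE(n))$ is realizable for all $n\gg0$.
\end{prop}

\begin{proof}
Let $V=L_G(\lambda)$ and apply Lemma \ref{le:restrict} with $\Theta(Y)=(V\otimes Y)/\epsilon(V\otimes Y)$. Since $N_0(\epsilon)=k$, we have $K_0(\epsilon)=0$. At the other end, $N_r(\epsilon)=\fu(\epsilon)$ and $\Lambda^r(\epsilon^{(1)})=k\mathsf t$. In $\Theta(\fu(\epsilon))$ we have $v\otimes\mathsf t=\pm\mathsf tv\otimes1$, which is zero by Lemma \ref{le:norm}. So $K_r(\epsilon)\ne0$. Let $i\ge1$ be minimal with $K_i(\epsilon)\ne0$. Then
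\[
0\ne K_i(\fg)=K_i(\epsilon)\subset L_P(\lambda)\otimes\Lambda^i(\epsilon^{(1)}).
\]

The group $G$ acts on $V$ and, by naturality, on \eqref{eq:N}. Its diagonal action on the tensor product of $V$ with \eqref{eq:N} satisfies $g(yv)=(\Ad(g)y)(gv)$ for $y\in\fg$. Therefore $V\otimes\ol N_i(\fg)$ has constant $1$-radical rank on $X$, and $K_i(\fg)$ is a $P$-submodule of $L_P(\lambda)\otimes\Lambda^i(\fg)^{(1)}$. The Lie algebra $\fp$ acts irreducibly on the first factor and trivially on the second. Hence
\[
K_i(\fg)=L_P(\lambda)\otimes A^{(1)}
\]
for a nonzero $P$-stable subspace $A\subset\Lambda^i(\epsilon)$. The kernels at the other points of $X$ are obtained by translation. By Lemma \ref{le:sep}, the subbundle $\cL(A)\subset\Lambda^i(\fg)\otimes\cO_X$ is separating. Now apply Proposition \ref{prop:push} with $N=V\otimes N_i(\fg)$.
\end{proof}

\section{Vector bundles on cominuscule orbits: classification}
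\label{sec:class}

A cokernel bundle retains an infinitesimal symmetry even when the module is not rational. This symmetry is the source of all our obstructions.

\begin{defn}
A vector bundle $\cF$ on $X$ is \emph{admissible} if it is equipped with a restricted representation of $\fg$ by $k$-linear endomorphisms of the sheaf $\cF$ such that, for local sections $f$ of $\cO_X$ and $s$ of $\cF$,
\[
y(fs)=y(f)s+f\,y(s)\quad(y\in\fg),\qquad\quad (ys)(x)=0\quad(x\in X,\ y\in\epsilon_x).
\]
\end{defn}

If $\cC(M)$ is a vector bundle, the diagonal action on $M\otimes\cO_X$ makes it admissible. The bundle $\cL(W)$ is admissible if $\epsilon W=0$. So is $F^*\cE$ for any bundle $\cE$, through its canonical connection, and so are tensor products of admissible bundles. We record three general facts.

(a) If $\cF$ and $\cF'$ are admissible, then $\fg$ acts on $\Hom(\cF,\cF')$ by $y\cdot\phi=y\circ\phi-\phi\circ y$. For $y\in\epsilon_x$, the map $y\cdot\phi$ vanishes at $x$. Moreover the $\epsilon_x$ span $\fg$, since their span is an ideal containing all root vectors.

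(b) The subbundle $\cL(\fp)\subset\fg\otimes\cO_X$ acts $\cO_X$-linearly on an admissible bundle $\cF$, and $\gamma=\cL(\epsilon)$ acts by zero. Thus the sheaf of algebras $\cL(\fu(\fl))$ acts on $\cF$. It acts in the same way on $\cC(M)$, for any $M$. After translation to $o$, each fiber is a $\fu(\fl)$-module; the fibers of $F^*\cE$ are trivial modules. A block idempotent $e$ of $\fu(\fl)$ is fixed by the connected group $L$, so defines a $G$-invariant section of $\cL(\fu(\fl))$. It therefore cuts out an admissible direct summand $e\cF$ of $\cF$, and a direct summand $e\,\cC(M)$ of $\cC(M)$.

(c) A block idempotent $z$ of $\fu(\fg)$ is fixed by $G$. Since it has weight zero, the Poincar\'e--Birkhoff--Witt theorem gives $z\in z_0+\epsilon\,\fu(\fg)$ with $z_0\in\fu(\fl)$. Hence $z$ acts on $M/\epsilon M$ as $z_0$ does, and $(zs)(o)=z_0s(o)$ for a section $s$ of an admissible bundle. Every simple $\fu(\fl)$-module is an $L_P(\mu)$ with $\mu$ restricted. By Lemma \ref{le:norm}, $z_0$ acts on it by $1$ if $L_G(\mu)$ lies in the block of $z$, and by $0$ otherwise.

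We first show that the weight excluded in Proposition \ref{prop:nonst} is a real exception. The difficulty is that a splitting of vector bundles need not respect the action of $\fg$.

\begin{prop}\label{prop:st}
If $\cF=\cV_{(p-1)\rho}\otimes F^*\cE$ is realizable, then each indecomposable summand of $\cF$ is a summand of $\cV_{(p-1)\rho}$.
\end{prop}

\begin{proof}
Let $\cF$ be a summand of the bundle $\cC(M)$. Since $\St$ is simple, projective and injective over $\fu(\fg)$, we may write $M=\St^{\oplus m}\oplus M'$, where the block idempotent of $\St$ kills $M'$. By the Krull--Schmidt theorem it suffices to show that $\cF$ and $\cC(M')$ have no common nonzero summand. Suppose otherwise. Then there are maps $\phi:\cF\to\cC(M')$ and $\psi:\cC(M')\to\cF$ such that $\psi\phi$ is a nonzero idempotent.

Let $E=\End(\cF\oplus\cC(M'))$ and let $J$ be its Jacobson radical. The characteristic polynomial of an element of $E$ is constant on $X$. So the elements vanishing at a given point form a nil ideal, which lies in $J$. By (a), $\fg\cdot E\subset J$.

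It follows that the filtration of the fiber $Y=\cF_o\oplus M'/\epsilon M'$ by the subspaces $J^aY$ is $\fl$-stable, and that $E$ acts $\fl$-linearly on the associated graded space. This filtration is compatible with the direct sum decomposition, since the projections belong to $E$. The idempotent $\psi\phi$ is nonzero on $Y$, hence on the associated graded space. So $\phi$ induces a nonzero $\fl$-linear map $\operatorname{gr}\cF_o\to\operatorname{gr}(M'/\epsilon M')$. As $\cF_o$ is a sum of copies of $L_P((p-1)\rho)$, this simple module is a composition factor of $M'/\epsilon M'$. That contradicts (c).
\end{proof}

Together, Propositions \ref{prop:nonst} and \ref{prop:st} give an exact criterion with no restriction on $p$.

\begin{thm}\label{thm:irred}
Let $\lambda\in\bX$ be dominant for $L$ and let $\cE\ne0$ be a vector bundle on $X$. For all $n\gg0$,
\[
\cV_\lambda\otimes(F^*\cE)(n)\ \text{ is realizable}\quad\iff\quad\lambda+n\omega+\rho\notin p\bX .
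\]
If $\cE$ is $G$-equivariant, the realizing module can be taken to be a rational $G$-module.
\end{thm}

\begin{proof}
Write $n=a+pm$ and treat each $a\in\{0,\dots,p-1\}$ separately. Let $\lambda+a\omega=\lambda_0+p\lambda_1$ with $\lambda_0$ restricted. Then $\lambda_1$ is dominant for $L$. By Steinberg's tensor product theorem for $L$ \cite[II.3.16]{Jan}, our bundle is
\[
\cV_{\lambda_0}\otimes F^*\bigl((\cV_{\lambda_1}\otimes\cE)(m)\bigr).
\]
The stated condition says that $\lambda_0\ne(p-1)\rho$. If it holds, Proposition \ref{prop:nonst} applies. If it fails, Proposition \ref{prop:st} allows only finitely many isomorphism classes of bundles of the given rank, and so only finitely many $m$. The last assertion is Proposition \ref{prop:improve}(2).
\end{proof}

We turn to admissible bundles whose fibers need not be semisimple. The next proposition is the localization statement mentioned in the introduction. Its proof adapts the tensor product argument of \cite{BB}, using a minuscule module. We allow $G=\GL_d$ here as well; facts (b) and (c) hold for this group without change.

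\begin{prop}\label{prop:loc}
Assume that $\bX/\bZ\Phi$ has no $p$-torsion. Let $\lambda$ be a restricted weight with $p\nmid\langle\lambda+\rho,\beta^\vee\rangle$ for all $\beta\in\Psi$, and let $e\in\fu(\fl)$ be the block idempotent of $L_P(\lambda)$. Let $\cF=e\cF$ be an admissible bundle and put $M=H^0(X,\cF(pn))$. For $n\gg0$, evaluation is an isomorphism $e\,\cC(M)\to\cF(pn)$.
\end{prop}

\begin{proof}
The group $G$ is not of type $E_8$, $F_4$ or $G_2$, so it has a minuscule module $V$ of dimension greater than one. The weights $\nu$ of $V$ form one $\sW$-orbit and satisfy $|\langle\nu,\beta^\vee\rangle|\le1$ for all roots $\beta$. Grade $V$ as in Lemma \ref{le:norm}, and let $V_-$ be the graded piece containing the lowest weight. It is $P$-stable, killed by $\epsilon$, and not stable under $e_\theta$. By Lemma \ref{le:sep}, the annihilator of $\cL(V_-)$ is a separating subbundle of $V^\#\otimes\cO_X$. Take $n$ large enough for Lemma \ref{le:pres} to apply to this subbundle and $\cF(pn)$, and set
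\[
M_1=H^0(X,\cL(V_-)\otimes\cF(pn))\subset V\otimes M .
\]

Since $\cF(pn)$ is locally free, it suffices to prove that evaluation is bijective on each fiber. By translation we need only consider $o$. By Lemma \ref{le:pres}, $M\to\cF(pn)_o$ is surjective, and its kernel is spanned by the contractions of $M_1$ with the annihilator of $V_-$. We must therefore show that the $\fp$-linear map
\begin{equation}\label{eq:vanish}
M_1\longrightarrow(V/V_-)\otimes e(M/\epsilon M)
\end{equation}
is zero.

We use the linkage principle \cite[II.9.15]{Jan}: the highest weights of the simple modules in a block of $\fu(\fg)$ are conjugate modulo $p\bX$ under the dot action of $\sW$, and likewise for $\fu(\fl)$ and $\sW_L$. The tensor product of an $L$-module $Y$ with a baby Verma module for $\fl$ is filtered by baby Verma modules, with highest weights shifted by the weights of $Y$. Hence each composition factor of the tensor product of $Y$ with a module in the block $e$ has highest weight in $\sW_L\cdot(\lambda+\nu)+p\bX$, for some weight $\nu$ of $Y$.

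Suppose that \eqref{eq:vanish} is nonzero. Let $L_P(\eta)$, with $\eta$ restricted, be a simple quotient of its image. Then $\eta$ is linked to $\lambda+\nu'$ for a weight $\nu'$ of $V/V_-$. Let $z$ be the block idempotent of $L_G(\eta)$. Since $L_P(\eta)$ is a quotient of $M_1/\epsilon M_1$, fact (c) gives $zM_1\ne0$. Choose $0\ne s\in zM_1$ and a point where $s$ does not vanish. By (c) again, the fiber of $\cL(V_-)\otimes\cF(pn)$ at this point has a composition factor on which $z_0$ acts by $1$. So $\eta$ is also linked to $\lambda+\nu$ for a weight $\nu$ of $V_-$.

Put $\mu=\lambda+\rho$. We have shown that $\mu+\nu'=w(\mu+\nu)+p\zeta$ for some $w\in\sW$ and $\zeta\in\bX$. Then $p\zeta\in\bZ\Phi$, so $\zeta\in\bZ\Phi$. Thus $\mu+\nu$ and $\mu+\nu'$ are conjugate under the affine Weyl group $\sW\ltimes p\bZ\Phi$.

As $\nu$ is minuscule, no reflecting hyperplane of this group strictly separates $\mu$ from $\mu+\nu$. These two points therefore lie in a common closed alcove, and so do $\mu$ and $\mu+\nu'$. The stabilizer of $\mu$ is transitive on the closed alcoves containing $\mu$. It is generated by reflections, whose linear parts lie in $\sW_L$ by the hypothesis on $\lambda$. Hence for some $w'\in\sW_L$ the points $\mu+w'\nu$ and $\mu+\nu'$ are conjugate and lie in one closed alcove. A closed alcove is a fundamental domain, so $\nu'=w'\nu$. This is impossible, because $\sW_L$ preserves the grading of $V$.
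\end{proof}

Recall that a vector bundle is \emph{simple} if its only endomorphisms are scalars. Stable bundles are examples.

\begin{lemma}\label{le:simple}
A simple direct summand $\cE$ of an admissible bundle has an admissible structure.
\end{lemma}

\begin{proof}
Let $\pi$ be a projection onto $\cE$ and put $\nabla_y=\pi\circ y\circ\pi$. These operators satisfy the Leibniz rule and the vanishing condition. A direct computation gives
\[
[\nabla_y,\nabla_{y'}]-\nabla_{[y,y']}=(y\cdot\pi)(1-\pi)(y'\cdot\pi)-(y'\cdot\pi)(1-\pi)(y\cdot\pi).
\]
This is an endomorphism of $\cE$, hence a scalar. If $y\in\epsilon_x$ it vanishes at $x$, and so is zero. By (a) it is zero for all $y$. Thus $\nabla$ is a representation of $\fg$, and $\nabla_y^p-\nabla_{y^{[p]}}$ is an $\cO_X$-linear endomorphism of $\cE$ depending $p$-semilinearly on $y$. It too vanishes at $x$ for $y\in\epsilon_x$, so it is zero for all $y$.
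\end{proof}

We now come to the classification. The relevant condition on $p$ is the following.
\begin{equation}\tag{$*$}\label{star}
\text{For each $\mu\in\bX$ there is $a\in\bZ$ with $p\nmid\langle\mu+a\omega,\beta^\vee\rangle$ for all $\beta\in\Psi$.}
\end{equation}
It holds whenever $p>r$. Indeed, $\langle\omega,\beta^\vee\rangle$ is $1$ or $2$, and $2$ occurs only if $r\ge3$. So each of the $r$ roots in $\Psi$ excludes just one residue class of $a$.

\begin{thm}\label{thm:class}
Assume that $p>r$, or more generally that \eqref{star} holds. For an indecomposable vector bundle $\cE$ on $X$ the following are equivalent.
\begin{enumerate}
\item $\cE(n)$ is realizable for some $n$.
\item $\cE(n)$ is realizable for all large $n$ in some residue class modulo $p$.
\item $\cE$ is a direct summand of an admissible bundle.
\end{enumerate}
If $\cE$ is simple, these conditions hold if and only if $\cE$ has an admissible structure.
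\end{thm}

\begin{proof}
Clearly (2) implies (1). Twists of cokernel bundles are admissible, so (1) implies (3). The last sentence follows from Lemma \ref{le:simple}. It remains to deduce (2) when $\cE$ is a summand of an admissible bundle $\cF$.

We first arrange that $\bX/\bZ\Phi$ has no $p$-torsion. In types $B$ and $C$, condition \eqref{star} with $\mu=0$ forces $p\ne2$. In simply laced types, $\mu=\rho$ forces $p$ to be at least the Coxeter number $h$, since $\Psi$ contains roots of all heights $1,\dots,h-1$. So $p$-torsion is possible only for $G=\SL_p$.

In that case let $c\in\gl_p$ be the identity matrix of one of the two Levi blocks, extended by zero. Its trace is nonzero, and $kc+\epsilon$ is stable under the parabolic subgroup of $\GL_p$ and under $p$-th powers. Hence
\[
(\fsl_p\otimes\cO_X)/\gamma\longrightarrow(\gl_p\otimes\cO_X)/\cL(kc+\epsilon)
\]
is an isomorphism of restricted Lie algebroids. The left side acts on $\cF$, so $\cF$ is admissible for $\gl_p$. We may thus apply Proposition \ref{prop:loc} to $\GL_p$, and restrict the resulting module to $\fsl_p$.

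By (b) and the Krull--Schmidt theorem, we may assume that $\cF=e\cF$, where $e$ is the block idempotent of some $L_P(\lambda)$. Twisting by $\cO(a)$ replaces $\lambda$ by $\lambda+a\omega$ modulo $p\bX$. Choose $a$ by applying \eqref{star} to $\lambda+\rho$. By Proposition \ref{prop:loc}, $\cF(a+pn)$ is a summand of some $\cC(M)$ for all $n\gg0$. So is $\cE(a+pn)$, and Proposition \ref{prop:improve}(1) completes the proof.
\end{proof}

For homogeneous bundles we obtain a converse to \cite[Theorem 4.6]{CFP} in the case $j=1$.

\begin{cor}
Assume \eqref{star}, and let $W$ be a $P$-module such that $\cL(W)$ is simple. Some twist of $\cL(W)$ is a direct summand of $\cKer^{1,X}(M)$ for a rational $G$-module $M$ if and only if $\epsilon W=0$.
\end{cor}

\begin{proof}
If $\epsilon W=0$, apply Theorem \ref{thm:class} and Proposition \ref{prop:improve}(2) to $\cL(W^\#)$. Conversely, if a twist of $\cL(W^\#)$ is realizable, then $\cL(W^\#)$ has an admissible structure. This differs from the natural action of $\fg$ by $\cO_X$-linear maps, that is, by scalars. So $\epsilon$ acts on $W^\#$ by scalars, and these are zero because the action is nilpotent.
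\end{proof}

\section{Small primes and bundles of small rank}
\label{sec:small}

In this final section we show that neither the condition on $p$ in Theorem \ref{thm:class} nor the Frobenius pull-back in Theorem \ref{thm:frob} can be removed.

\begin{thm}\label{thm:sharp}
Let $G$ be simply laced. If \eqref{star} fails, there is an indecomposable, homogeneous, admissible bundle on $X$ with only finitely many realizable twists. Thus the conclusion of Theorem \ref{thm:class} holds if and only if \eqref{star} does.
\end{thm}

\begin{proof}
Here $\langle\omega,\beta^\vee\rangle=1$ for all $\beta\in\Psi$. So there is a restricted weight $\mu$ such that the integers $\langle\mu+\rho,\beta^\vee\rangle$, $\beta\in\Psi$, exhaust the residues modulo $p$. The Steinberg module $\St_L=L_P((p-1)\rho)$ of $L$ is projective over $\fu(\fl)$, and free of rank one over $\fu(\fn_L)$, where $\fn_L=\fn\cap\fl$ \cite[II.3.18, II.10.2]{Jan}. Let $W$ be an indecomposable $L$-summand of $\St_L\otimes\St_L^\#\otimes L_P(\mu)$ which maps onto $L_P(\mu)$. It is projective over $\fu(\fl)$. We show that $\cL(W)$ has the required properties.

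Since $W$ is free over $\fu(\fn_L)$, we have
\[
\ch(W/\fn_LW)\,e^{-(p-1)\rho}=\ch W/\ch\St_L ,
\]
and the right side is $\sW_L$-invariant. As $\mu$ is a weight of $W/\fn_LW$, so is a weight congruent to $w(\mu+\rho)-\rho$ modulo $p\bX$, for each $w\in\sW_L$. Since $\Psi=\sW_L\alpha$, every element of $\bF_p$ is an eigenvalue of $h_\alpha$ on $W/\fn_LW$. The same then holds for each twist $W_n=W\otimes n\omega$.

Next we claim that $\End(\cL(W))=\End_L(W)$. The connected center of $L$ acts on $W$ by one character, so $\alpha$ has coefficient zero in every weight of $\End_k(W)$. The only dominant weight with this property is $0$. Filtering $\End_k(W)$ by $B$-submodules, we see that the $G$-module $\End(\cL(W))=\operatorname{ind}_B^G\End_k(W)$ has only trivial composition factors. It is therefore trivial, which proves the claim. In particular $\cL(W)$ is indecomposable, and its nonzero endomorphisms vanish nowhere.

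Suppose that $\cF=\cL(W_n)$ is a summand of a vector bundle $\cC(M)$, with projection $\psi:\cC(M)\to\cF$. Let $Y\subset M/\epsilon M$ be the sum of the subspaces $\phi_o(W_n)$, over all $\phi:\cF\to\cC(M)$. For $y\in\epsilon_x$, the endomorphism $\psi\circ(y\cdot\phi)$ vanishes at $x$, and so is zero. By (a) it is zero for all $y\in\fg$. For $y\in\fl$ and $v\in W_n$ we have
\[
y\,\phi_o(v)=(y\cdot\phi)_o(v)+\phi_o(yv).
\]
Since $(\psi\phi)_o$ is $\fl$-linear, it follows that $Y$ is an $\fl$-submodule and that $\psi_o:Y\to W_n$ is an $\fl$-linear surjection. The module $W_n$ is projective and injective over $\fu(\fl)$. So $Y$ contains a copy of $W_n$ which is a direct summand of $M/\epsilon M$. Therefore the image of $Y$ in $M/\fn M$ contains a nonzero vector on which $h_\alpha$ acts by $-1$.

We show that this is impossible for $n\gg0$. Let $G_\alpha\simeq\SL_2$ be the subgroup attached to $\alpha$, and let $\ell=G_\alpha\cdot o\simeq\bP^1$. Let $\fv$ be the span of the $e_{-\beta}$ with $\beta>0$, $\beta\ne\alpha$. It is normalized by $G_\alpha$. Decompose the $\fu(\fsl_2)$-module $M/\fv M$ as $S\oplus S'$, where $S$ is a sum of $m$ Steinberg modules and $S'$ has no Steinberg composition factor. The eigenvalues of $h_\alpha$ on $S'/e_{-\alpha}S'$ lie in $\{0,\dots,p-2\}$. Hence $Y$ has nonzero image in $S/e_{-\alpha}S$.

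For $g\in G_\alpha$ we have $\Ad(g)\epsilon\subset\fv+k\Ad(g)e_{-\alpha}$. So the projection $M\to S$ induces a map from $\cC(M)|_\ell$ to the cokernel bundle of the $\fsl_2$-module $S$, which is $\cO_\ell(p-1)^{\oplus m}$. At $o$ this is the map $M/\epsilon M\to S/e_{-\alpha}S$. We conclude that $\Hom(\cL(W)(n)|_\ell,\cO_\ell(p-1))\ne0$, which bounds $n$ from above independently of $M$. Finally, $\cL(W)(n)$ is not globally generated for $n\ll0$, and so is not realizable.
\end{proof}

\begin{cor}
Let $G=\SL_{a+b}$ and $X=\Grass(a,a+b)\subset\bE(ab,\fsl_{a+b})$. The conclusion of Theorem \ref{thm:class} holds if and only if $p>ab$.
\end{cor}

\begin{proof}
Here $r=ab$. Up to a common sign, the weight with coordinates $b,2b,\dots,ab$ in the Levi block of size $a$ and $1,2,\dots,b$ in the other block takes the values $0,1,\dots,ab-1$ on the coroots of $\Psi$. So \eqref{star} fails for $p\le ab$.
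\end{proof}

In small rank, admissibility has a familiar meaning, and no condition on $p$ is needed.

\begin{prop}\label{prop:small}
Let $G=\SL_{r+1}$ and $X=\bP^r$ with $r\ge3$. A simple bundle $\cE$ of rank less than $r$ has a realizable twist if and only if it is a twist of a Frobenius pull-back.
\end{prop}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:frob}. Conversely, if $\cE$ has a realizable twist, it is admissible by Lemma \ref{le:simple}. Its fibers are restricted modules of dimension less than $r$ for $\fl\simeq\gl_r$. Nontrivial simple $\fu(\fsl_r)$-modules have dimension at least $r$, and $\fsl_r$ is perfect. So $\fsl_r$ acts trivially on the fibers.

The action of $\cL(\fp)$ thus factors through the trivial line bundle $\cL(\gl_r/\fsl_r)$. The generator which acts by $1$ on $\cO(1)$ equals its own $p$-th power, so it acts on $\cE$ by a scalar $d\in\bF_p$. Lift $d$ to an integer. Then $\cL(\fp)$ acts by zero on $\cE(-d)$, and the action of $\fg\otimes\cO_X$ factors through the tangent bundle. This is a flat connection with zero $p$-curvature. By Cartier's theorem \cite[Theorem 5.1]{Katz}, $\cE(-d)$ is a Frobenius pull-back.
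\end{proof}

\begin{ex}\label{ex:null}
The null correlation bundle on $\bP^3\subset\bE(3,\fsl_4)$ is stable of rank $2$, with $c_1=0$ and $c_2=1$. If its $d$-th twist were a Frobenius pull-back, we would have $p\mid2d$ and $p^2\mid1+d^2$. This is impossible for every $p$. By Proposition \ref{prop:small}, no twist of this bundle is realizable in any characteristic.
\end{ex}

\end{document}
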